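\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cr}{\mathrm{C}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\lL}{\mathcal{L}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
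\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hfrak}{\mathfrak{H}}
\newcommand{\Frel}{\mathcal{F}^{\,1}_{**}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title[Elementary relaxation for partially coercive functionals]{An elementary proof of the relaxation theorem for partially coercive integral functionals with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rindler \& Shaw that identifies the $\Lp^1$-relaxation to $\BV(\Omega;\R^m)$ of
\[
u\mapsto\int_\Omega f(x,u(x),\nabla u(x))\;\dd x
\]
for quasiconvex, partially coercive Carath\'eodory integrands with linear growth, which may be unbounded in the $u$-variable. The hypotheses and the conclusion are unchanged. The proof rests on textbook properties of $\BV$-functions and quasiconvex functions. It uses no liftings, no Young measures, no rank-one theorem and no earlier semicontinuity theorem for quasiconvex integrals. The main step is a logarithmic cut-off in the target, which freezes the $x$ and $u$ arguments of $f$ by a pointwise inequality.
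\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain. The subject of this paper is the relaxation to $\BV(\Omega;\R^m)$, in the $\Lp^1$-topology, of
\[
\Fcal[u]:=\int_\Omega f(x,u(x),\nabla u(x))\;\dd x,\qquad u\in\W^{1,1}(\Omega;\R^m),
\]
when $f$ is quasiconvex and grows linearly in its last argument.

Functionals of this kind bound phase transition energies from below, through inequalities such as $\eps^{-1}g(x,u)^2+\eps|\nabla u|^2\geq2g(x,u)|\nabla u|$. The potential $g$ vanishes on the pure phases and usually grows at infinity. One therefore has to allow for two difficulties: sequences with bounded energy need not be bounded in $\BV$, and $f$ need not be bounded in the $u$-variable.

The relaxation was computed by Ambrosio \& Dal Maso~\cite{AD} for $f=f(A)$. Fonseca \& M\"uller~\cite{FM92,FM93} treated $f=f(x,y,A)$ under boundedness and uniform continuity conditions in $(x,y)$; see also~\cite{BFM,FL}. Rindler \& Shaw~\cite{RS20} dispensed with these conditions by means of their theory of liftings~\cite{RS19}. Their main theorem is the following.

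\begin{alphtheorem}\label{thmmain}
Let $f\colon\overline\Omega\times\R^m\times\R^{m\times d}\to[0,\infty)$ have the following properties:
\begin{enumerate}[(i)]
\item $f$ is Carath\'eodory and has a strong recession function $f^\infty$ (Definition~\ref{defrec});
\item for some continuous $g\colon\overline\Omega\times\R^m\to[0,\infty)$ and constants $C>1$, $R>0$,
\begin{enumerate}[(a)]
\item $g(x,y)|A|\leq f(x,y,A)\leq Cg(x,y)(1+|A|)$ for all $(x,y,A)$;
\item $g(x,y)\leq Cg(x,ty)$ whenever $x\in\Omega$, $|y|\geq R$ and $t\geq1$;
\item given a compact $K\subset\R^m$ and $\eps>0$, there is $R_\eps>0$ with
\[
|(f-f^\infty)(x,y,A)|\leq\eps g(x,y)(1+|A|)\quad\text{for }(x,y)\in\overline\Omega\times K,\ |A|\geq R_\eps;
\]
\end{enumerate}
\item $f(x,y,\cdot)$ is quasiconvex for all $(x,y)\in\overline\Omega\times\R^m$.
\end{enumerate}
Put $\Gcal:=\{u\in\Lp^1(\Omega;\R^m)\colon\int_\Omega g(x,u(x))\,\dd x<\infty\}$. Then, for every $u\in\BV(\Omega;\R^m)\cap\Gcal$, the relaxation
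\[
\Frel[u]:=\inf\Bigl\{\liminf_{j\to\infty}\Fcal[u_j]\colon(u_j)_j\subset\W^{1,1}(\Omega;\R^m)\cap\Gcal,\ u_j\to u\text{ in }\Lp^1\Bigr\}
\]
is equal to
\begin{equation}\label{eqE}
\Ecal[u]:=\int_\Omega f(x,u,\nabla u)\;\dd x+\int_\Omega f^\infty\Bigl(x,u,\frac{\dd D^cu}{\dd|D^cu|}\Bigr)\;\dd|D^cu|+\int_{\Jcal_u}H_f[u]\;\dd\Hd.
\end{equation}
\end{alphtheorem}

Here $H_f[u]$ is the surface density of~\cite{RS20}, which is recalled in~\eqref{eqH}. We prove Theorem~\ref{thmmain} from the basic theory of $\BV$-functions, using three observations.

The first concerns a point $(x_0,y_0)$ where $g>0$. There is a map $T$ of the target that is the identity near $y_0$, is constant outside a small ball, and has a derivative that is everywhere close to $\vartheta\id$ for some $\vartheta\in[0,1]$. Multiplication by $\vartheta$ does not increase the positively one-homogeneous function $f^\infty$. Hence the energy density of $T\circ u_j$ for the \emph{frozen} integrand $f(x_0,y_0,\cdot)$ is at most $1+\eps$ times the true energy density of $u_j$, plus a bounded error that does not involve $\nabla u_j$.

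The second is that if $Dv$ is close to $P\lambda$, for a matrix $P$ and a scalar measure $\lambda$, then in the singular bases of $P$ each component of $v$ is close to a function of one coordinate. On a cube, a map with such components is affine plus periodic. Quasiconvexity then applies directly, whatever the rank of $P$.

The third is that radial truncation at a well-chosen height allows one to pass from $f$ to $f^\infty$ and back. One lemma of this kind serves for both bounds on the jump set.

The paper is organised as follows. Section~\ref{secprelim} lists the standard facts that we quote and introduces $H_f$. Section~\ref{seccompare} compares the proof with earlier work. The inequality $\Frel\geq\Ecal$ is proved in Section~\ref{secdiffuse} for the Lebesgue and Cantor parts and in Section~\ref{secjump} for the jump part. The reverse inequality is the content of Section~\ref{secrecovery}.

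\section{Preliminaries}\label{secprelim}

The hypotheses of Theorem~\ref{thmmain} are in force throughout, and $C$ and $R$ are always the constants appearing there. The letter $c$ denotes constants depending only on $d$ and $m$. We write $\bB$ for the open unit ball of $\R^d$, $\omega_k$ for the volume of the unit ball of $\R^k$, and $|E|:=\lL(E)$. The radial projection of $\R^m$ onto $\{|y|\leq t\}$ is $\pi_t$; it is $1$-Lipschitz. In an integral over the boundary of a ball or a cube, functions stand for their inner traces.

\subsection{Measure theory}
Let $\lambda\geq0$ be a finite Radon measure on $\Omega$. We use the following forms of the theorems of Besicovitch and Vitali~\cite[Theorems~2.19 and~2.22, Corollary~2.23]{AFP}.
\begin{enumerate}
\item[(M1)] If $\nu$ is a finite, possibly vector-valued, measure, then for $\lambda$-almost every $x$
\[
\Bigl|\nu-\frac{\dd\nu}{\dd\lambda}(x)\lambda\Bigr|(B(x,r))=o\bigl(\lambda(B(x,r))\bigr)\qquad\text{as }r\to0.
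\]
\item[(M2)] If $\Phi$ is a $\lambda$-measurable map into a separable metric space, then for $\lambda$-almost every $x$ and all $\rho>0$ the set $\{\dist(\Phi,\Phi(x))\geq\rho\}$ has $\lambda$-density zero at $x$. (Apply (M1) to the restrictions of $\lambda$ to the preimages of a countable base.)
\item[(M3)] If a family of closed balls in $\Omega$ contains arbitrarily small balls centred at $\lambda$-almost every point, then a countable disjoint subfamily covers $\lambda$-almost all of $\Omega$.
\end{enumerate}

\subsection{BV-functions}
For $u\in\BV(\Omega;\R^m)$ we have
\[
Du=\nabla u\,\lL+D^cu+D^ju,\qquad D^ju=(u^+-u^-)\otimes n_u\,\Hd\restrict\Jcal_u.
\]
Outside the approximate discontinuity set $\Scal_u$, the value $u(x)$ is the approximate limit. Recall that $\Hd(\Scal_u\setminus\Jcal_u)=0$ and that Cantor parts vanish on sets that are $\sigma$-finite for $\Hd$. If $x\in\Jcal_u$, then $u(x+r\,\cdot)$ converges in $\Lp^1(\bB;\R^m)$ as $r\to0$ to the function $u_x^\pm$ that equals $u^+(x)$ where $z\cdot n_u(x)\geq0$ and $u^-(x)$ elsewhere. We also need the following facts.
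\begin{enumerate}
\item[(B1)] If $T\colon\R^m\to\R^m$ is $\ell$-Lipschitz, then $T\circ u\in\BV(\Omega;\R^m)$ and $|D(T\circ u)|\leq\ell|Du|$. The measures $D(T\circ u)$ and $Du$ agree on $\{x\notin\Scal_u\colon T(u(x))=u(x)\}$. See~\cite[Remark~3.93 and the proof of Theorem~3.96]{AFP}.
\item[(B2)] If $\nu\geq0$ is a finite measure, then for $\Hd$-almost every $x\in\Jcal_u$ the limit
\[
\Theta_\nu(x):=\lim_{r\to0}\frac{\nu(B(x,r))}{\omega_{d-1}r^{d-1}}=\lim_{r\to0}\frac{\nu(\overline{B(x,r)})}{\omega_{d-1}r^{d-1}}
\]
exists, and $\Theta_\nu\Hd\restrict\Jcal_u$ is the absolutely continuous part of $\nu$ with respect to $|D^ju|$. This is (M1) combined with~\cite[Theorem~2.83]{AFP}.
\item[(B3)] For $\Hd$-almost every $x\in\Jcal_u$,
\[
|Du|(\pd B(x,r))+\int_{\pd B(x,r)}\Bigl|u-u_x^\pm\Bigl(\frac{\cdot-x}{r}\Bigr)\Bigr|\;\dd\Hd=o(r^{d-1}).
\]
Indeed, (B2) controls the first term and gives $\Theta_{|Du|}=|u^+-u^-|$. Thus $u(x+r\,\cdot)\to u_x^\pm$ strictly in $\BV(\bB;\R^m)$, and traces are strictly continuous~\cite[Theorem~3.88]{AFP}.
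\end{enumerate}

Boundary values will be changed in the usual way. Let $U$ be a ball or a cube, let $v,w\in\W^{1,1}(U;\R^m)$, and set
\[
[v,w]_k:=\zeta_kv+(1-\zeta_k)w,\qquad\zeta_k:=\min\{1,k\dist(\cdot,\pd U)\}.
\]
This map has the trace of $w$. It equals $v$ outside the layer $U_k:=\{\zeta_k<1\}$, and on $U_k$ its gradient is bounded by $|\nabla v|+|\nabla w|+k|v-w|$. Consequently,
\begin{equation}\label{eqlayer}
\limsup_{k\to\infty}\int_{U_k}|\nabla[v,w]_k|\;\dd x\leq\int_{\pd U}|v-w|\;\dd\Hd.
\end{equation}

\subsection{Integrands}
\begin{definition}\label{defrec}
The integrand $f$ has a \textbf{strong recession function} $f^\infty$ if
\[
t_k^{-1}f(x_k,y_k,t_kA_k)\to f^\infty(x,y,A)\in\R
\]
whenever $(x_k,y_k,A_k)\to(x,y,A)$ in $\overline\Omega\times\R^m\times\R^{m\times d}$ and $t_k\to\infty$.
\end{definition}

The function $f^\infty$ is then continuous and positively one-homogeneous in $A$, and (a) gives $g|A|\leq f^\infty\leq Cg|A|$.

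A quasiconvex function $h$ satisfies
\begin{equation}\label{eqqc}
|Q|\,h(A)\leq\int_Qh(A+\nabla\psi)\;\dd x
\end{equation}
for every cube $Q$ and every Lipschitz $Q$-periodic $\psi$~\cite[Proposition~5.13]{Dac}. If moreover $0\leq h\leq\Lambda(1+|\cdot|)$, then $h$ is $c\Lambda$-Lipschitz~\cite[Proposition~5.41 and Lemma~5.42]{AFP}. So for each $M$ there is a constant $L_M$ such that $f(x,y,\cdot)$ and $f^\infty(x,y,\cdot)$ are $L_M$-Lipschitz whenever $|y|\leq M$.

By (a) and (c), for all $M,\eps>0$ there is a constant $K$ such that
\begin{equation}\label{eqrec}
|(f-f^\infty)(x,y,A)|\leq\eps g(x,y)|A|+K\qquad\text{whenever }|y|\leq M.
\end{equation}
Since $g$ is bounded for $|y|\leq M$, the same statement holds with $\eps|A|$ in place of $\eps g|A|$. Finally, (b) gives
\begin{equation}\label{eqmono}
g(x,\pi_t(y))\leq Cg(x,y)\qquad\text{for all }x\in\Omega,\ y\in\R^m,\ t\geq R.
\end{equation}

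\subsection{Functionals and surface energies}
We denote by $\Fcal[v;U]$ and $\Fcal^\infty[v;U]$ the integrals over $U$ of $f(x,v,\nabla v)$ and $f^\infty(x,v,\nabla v)$, and by $\Dcal[u]$ the sum of the first two terms in~\eqref{eqE}. Bounded maps belong to $\Gcal$, and a diagonal argument shows that $\Frel$ is $\Lp^1$-lower semicontinuous. For $r<\dist(x,\pd\Omega)$ let
\[
I_{x,r}[\varphi]:=\int_\bB f^\infty(x+rz,\varphi(z),\nabla\varphi(z))\;\dd z=r^{1-d}\Fcal^\infty\Bigl[\varphi\Bigl(\frac{\cdot-x}{r}\Bigr);B(x,r)\Bigr].
\]
For fixed $r$, this is jointly continuous in $(x,\varphi)$ along sequences of maps that are uniformly bounded and converge in $\W^{1,1}$.

For $x\in\Jcal_u$, let $\Acal_u(x)$ be the set of all $\varphi\in(\Cr^\infty\cap\W^{1,1}\cap\Lp^\infty)(\bB;\R^m)$ with $\varphi=u_x^\pm$ on $\pd\bB$. The surface density of~\cite{RS20} is
\begin{equation}\label{eqH}
\begin{aligned}
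H_f[u](x)&:=\liminf_{r\to0}H_f^r[u](x),\\
H_f^r[u](x)&:=\frac{1}{\omega_{d-1}}\inf\bigl\{I_{x,r}[\varphi]\colon\varphi\in\Acal_u(x),\ \|\varphi\|_{\Lp^1}\leq2\|u_x^\pm\|_{\Lp^1}\bigr\}.
\end{aligned}
\end{equation}
Write $(a,b,n):=(u^+(x),u^-(x),n_u(x))$, so that $2\|u_x^\pm\|_{\Lp^1}=\omega_d(|a|+|b|)>0$.

It is convenient to have one explicit competitor. Fix $\chi\in\Cr^\infty(\R;[0,1])$ with $\chi=1$ on $[1,\infty)$ and $\chi(t)+\chi(-t)=1$, and put
\[
\varphi_0(z):=b+(a-b)\,\chi\Bigl(\frac{z\cdot n}{1-|z|^2}\Bigr).
\]
This map differs from $u_x^\pm$ only in the region $|z\cdot n|\leq1-|z|^2$, where $|\nabla\varphi_0|\leq c|a-b|/(1-|z|^2)$. The region meets the sphere $\pd(s\bB)$ in a set of area at most $c(1-s^2)$. Hence $\varphi_0\in\Acal_u(x)$ and, using the symmetry of $\chi$ for the last inequality,
\begin{equation}\label{eqphi0}
\|\nabla\varphi_0\|_{\Lp^1}\leq c|a-b|,\qquad\lim_{s\uparrow1}\int_{\pd(s\bB)}|\varphi_0-u_x^\pm|\;\dd\Hd=0,\qquad\|\varphi_0\|_{\Lp^1}\leq\|u_x^\pm\|_{\Lp^1}.
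\end{equation}

\begin{lemma}\label{lemcell}
The infimum in~\eqref{eqH} does not change if the requirement $\varphi\in\Cr^\infty$ is dropped. The function $H_f[u]$ is Borel on $\Jcal_u$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a competitor, not necessarily smooth. For $0<t<1$ the map $\varphi_0+t(\varphi-\varphi_0)$ satisfies the $\Lp^1$-constraint strictly, and $t(\varphi-\varphi_0)\in\W_0^{1,1}\cap\Lp^\infty$ is a $\W^{1,1}$-limit of uniformly bounded maps in $\Cr_c^\infty(\bB;\R^m)$. Letting $t\uparrow1$, we see that the infimum, with or without smoothness, equals
\[
\inf\bigl\{I_{x,r}[\varphi_0+\psi]\colon\psi\in\Cr_c^\infty(\bB;\R^m),\ \|\varphi_0+\psi\|_{\Lp^1}<\omega_d(|a|+|b|)\bigr\}.
\]
Rotations act continuously on $\W^{1,1}(\bB)$, so $\varphi_0$ depends continuously on $(a,b,n)$. For fixed $r$ and $\psi$, the last constraint and the condition $r<\dist(x,\pd\Omega)$ therefore define an open set of parameters $(x,a,b,n)$, on which $I_{x,r}[\varphi_0+\psi]$ is continuous. It follows that $\inf_{r<1/k}H_f^r$ is an upper semicontinuous function of $(x,a,b,n)$. Now take the supremum over $k\in\N$, and recall that $(u^+,u^-,n_u)$ can be chosen Borel.
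\end{proof}

\section{Cut-offs versus liftings}\label{seccompare}

This section explains what has been removed from the proof in~\cite{RS20}, and where the remaining ingredients come from. It is not needed later.

To bound the Lebesgue and Cantor parts from below, Rindler \& Shaw truncate twice: discontinuously, to obtain a bounded sequence in $\BV$, and then smoothly at the scale of the blow-up. They control the second truncation with liftings and a differentiation theorem for measures carried by graphs. They conclude with the weak* relaxation theorem of~\cite{RS19}, which is proved through Young measures for liftings. Their description of Cantor blow-ups uses Alberti's theorem~\cite{Alb}. Here Lemmas~\ref{lemfreeze} and~\ref{lemcube} replace all of this. The cut-off is chosen before the blow-up and independently of the sequence, so that no $\BV$-bound on the sequence is required.

The overall scheme for the lower bound is the blow-up method of Fonseca \& M\"uller~\cite{FM92,FM93}. Their truncation estimates already gain a logarithm from a wide range of levels; Lemma~\ref{lemfreeze} builds such a gain into a single map. Lemma~\ref{lemcube} is a quantitative form of two known ideas: the periodic repetition of a blow-up, used in~\cite{AD}, and Rindler's observation~\cite{Rin} that the rigidity of $Dv=P|Dv|$ can stand in for Alberti's theorem. Working in singular bases lets us avoid tangent measures and a distinction of cases according to the rank of $P$.

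The choice of level in Lemma~\ref{lemtrunc} is De Giorgi's averaging argument in the target, a standard device (see, for example,~\cite{BDV,CFI}). Estimating cell problems by the $\Lp^1$-distance of their boundary data is an idea from~\cite{BFM}. Pasting cell competitors into a Vitali cover of the jump set follows~\cite{BFM,RS19,RS20}, and the final reduction to bounded maps is as in~\cite{FM93}. Lemma~\ref{lemmollify} is a weak form of the area-strict continuity theorem of~\cite{RS15}, and we prove it directly.

\section{Localisation at Lebesgue and Cantor points}\label{secdiffuse}

In this section and the next, $u\in\BV(\Omega;\R^m)$ and $(u_j)_j\subset\W^{1,1}(\Omega;\R^m)$ satisfy
\begin{equation}\label{eqsetup}
u_j\to u\text{ in }\Lp^1\text{ and almost everywhere},\qquad f(x,u_j,\nabla u_j)\lL\overset{*}{\rightharpoonup}\mu\text{ in }\Omega,
\end{equation}
for a finite measure $\mu$. In particular, $\limsup_j\Fcal[u_j;U]\leq\mu(\overline U)$ for all open $U\Subset\Omega$.

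\begin{proposition}\label{propdiffuse}
If~\eqref{eqsetup} holds, then
\[
\frac{\dd\mu}{\dd\lL}\geq f(x,u,\nabla u)\quad\lL\text{-a.e.},\qquad\frac{\dd\mu}{\dd|D^cu|}\geq f^\infty\Bigl(x,u,\frac{\dd D^cu}{\dd|D^cu|}\Bigr)\quad|D^cu|\text{-a.e.}
\]
\end{proposition}

The proof combines two lemmas. The first is a statement about the integrand alone.

\begin{lemma}\label{lemfreeze}
Let $(x_0,y_0)\in\Omega\times\R^m$ satisfy $g(x_0,y_0)>0$. Set $h:=f(x_0,y_0,\cdot)$ and
\[
e_k(x,y):=\min\Bigl\{1,\ |y-y_0|+\max_{|A|\leq k}|f(x,y,A)-h(A)|\Bigr\}.
\]
For every $\eps>0$ there are $k\in\N$, constants $K,\delta,\rho>0$ and a $2$-Lipschitz map $T\in\Cr^1(\R^m;\R^m)$, with $T(y)=y$ for $|y-y_0|<\rho$, such that
\begin{equation}\label{eqfreeze}
h(\nabla T(y)A)\leq(1+\eps)f(x,y,A)+Ke_k(x,y)
\end{equation}
for all $x\in B(x_0,\delta)$, $y\in\R^m$ and $A\in\R^{m\times d}$.
\end{lemma}

\begin{proof}
Let $\gamma:=g(x_0,y_0)/2$, $M:=|y_0|+1$ and $L:=L_M$, and fix $\kappa\in(0,1)$ with $(L+4)\kappa\leq\eps\gamma$. By~\eqref{eqrec} there is $K_0$ such that $|f-f^\infty|\leq\kappa|A|+K_0$ for $|y|\leq M$. By continuity and homogeneity there is $\delta\in(0,1)$ such that $B(x_0,\delta)\subset\Omega$ and
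\[
g(x,y)\geq\gamma,\qquad|f^\infty(x,y,A)-f^\infty(x_0,y_0,A)|\leq\kappa|A|\qquad\text{if }|x-x_0|,|y-y_0|<\delta.
\]
Since $\int_0^\delta\dd t/t=\infty$, we can find $\rho\in(0,\delta)$ and $\vartheta\in\Cr^1([0,\infty);[0,1])$ with $\vartheta=1$ on $[0,\rho]$, $\vartheta=0$ on $[\delta,\infty)$ and $|t\vartheta'(t)|\leq\kappa$. Define
\[
T(y):=y_0+\vartheta(|y-y_0|)(y-y_0).
\]
For $y=y_0+t\xi$ with $t\geq0$ and $|\xi|=1$, we have $\nabla T(y)=\vartheta(t)\id+t\vartheta'(t)\,\xi\otimes\xi$. Hence $T$ is $2$-Lipschitz and $|\nabla T(y)A-\vartheta(t)A|\leq\kappa|A|$.

Let $x\in B(x_0,\delta)$ and write $\Delta:=h(\nabla T(y)A)-(1+\eps)f(x,y,A)$. If $t<\delta$, then
\begin{align*}
h(\nabla T(y)A)&\leq h(\vartheta(t)A)+L\kappa|A|\\
&\leq\vartheta(t)f^\infty(x_0,y_0,A)+(L+1)\kappa|A|+K_0\\
&\leq f(x,y,A)+(L+3)\kappa|A|+2K_0.
\end{align*}
As $\eps f(x,y,A)\geq(L+4)\kappa|A|$, this gives $\Delta\leq2K_0-\kappa|A|$. If $t\geq\delta$, then $\Delta\leq h(0)\leq K_0$. So $\Delta\leq2K_0$ in all cases.

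Choose $k\geq2K_0/\kappa$ and $K:=\max\{1,2K_0/\rho\}$. Then~\eqref{eqfreeze} is clear if $e_k(x,y)\geq\rho$. Otherwise $t<\rho$ and $\nabla T(y)=\id$. In this case $\Delta\leq e_k(x,y)$ for $|A|\leq k$, and $\Delta\leq0$ for $|A|>k$.
\end{proof}

The second lemma is a Jensen inequality for the frozen integrand. We set $\sigma:=1/(2\sqrt d)$.

\begin{lemma}\label{lemcube}
Let $h\geq0$ be quasiconvex and $L$-Lipschitz, let $B=B(x_0,r)$, and let $v_j\in\W^{1,1}(B;\R^m)$ converge in $\Lp^1$ to $v\in\BV(B;\R^m)$. Suppose that $|Dv-P\lambda|(B)<\eta$ for a matrix $P$ and a finite measure $\lambda\geq0$. Then there is an open cube $Q$ with $B(x_0,\sigma r)\subset Q\Subset B$ and $\lambda(\pd Q)=0$ such that
\[
|Q|\,h\Bigl(\frac{\lambda(Q)}{|Q|}P\Bigr)\leq\limsup_{j\to\infty}\int_Qh(\nabla v_j)\;\dd x+cL\eta.
\]
\end{lemma}

\begin{proof}
Take $x_0=0$ and use the singular value decomposition to choose orthonormal coordinates in $\R^d$ and $\R^m$ in which $P$ is diagonal. Each row of $P$ now has at most one non-zero entry. So for each component $v^\alpha$ there is an index $i(\alpha)$ such that $|D_iv^\alpha|(B)<\eta$ for all $i\neq i(\alpha)$.

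Let $Q_s:=(-s,s)^d$ and $\ell:=r/\sqrt d$, and let $E_i$ denote averaging in the variable $x_i$ over $(-\ell,\ell)$. The operators $E_i$ are contractions of $\Lp^1(Q_\ell)$, and the one-dimensional Poincar\'e inequality gives
\[
\|v^\alpha-E_iv^\alpha\|_{\Lp^1(Q_\ell)}\leq2\ell|D_iv^\alpha|(Q_\ell).
\]
Apply to $v^\alpha$ all the $E_i$ with $i\neq i(\alpha)$, and approximate the resulting function of $x_{i(\alpha)}$ in $\Lp^1$ by a smooth one. We obtain a smooth map $w$, each of whose components depends on one coordinate only, such that
\[
\|v-w\|_{\Lp^1(Q_\ell)}\leq c\ell\eta.
\]
For almost every $s$, the traces of $v$ and $v_j$ on $\pd Q_s$ are their restrictions. By Fubini's theorem and Fatou's lemma there is thus $s\in(\ell/2,\ell)$ for which $Q:=Q_s$ satisfies $\lambda(\pd Q)=0$ and
\begin{equation}\label{eqgoodcube}
\int_{\pd Q}|v-w|\;\dd\Hd\leq c\eta,\qquad\liminf_{j\to\infty}\int_{\pd Q}|v_j-v|\;\dd\Hd=0.
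\end{equation}

Let $A$ be the mean of $\nabla w$ over $Q$. Each component of $w(x)-Ax$ depends on one coordinate and takes the same value at $\pm s$, so this map has a Lipschitz $Q$-periodic extension. By~\eqref{eqqc} and density, $|Q|h(A)\leq\int_Qh(\nabla\widetilde w)\,\dd x$ for all $\widetilde w\in w+\W_0^{1,1}(Q;\R^m)$. Taking $\widetilde w=[v_j,w]_k$ and letting $k\to\infty$, we infer from~\eqref{eqlayer} that
\[
|Q|\,h(A)\leq\int_Qh(\nabla v_j)\;\dd x+L\int_{\pd Q}|v_j-w|\;\dd\Hd.
\]
Moreover, the Gauss--Green formula gives
\[
\bigl||Q|A-\lambda(Q)P\bigr|\leq|Dw(Q)-Dv(Q)|+\eta\leq\int_{\pd Q}|v-w|\;\dd\Hd+\eta.
\]
The last two estimates, \eqref{eqgoodcube} and the Lipschitz continuity of $h$ prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propdiffuse}]
\emph{Step 1:} Let $\lambda$ be either $\lL\restrict\Omega$ or $|D^cu|$. For $x_0\notin\Scal_u$ write
\[
B_r:=B(x_0,r),\qquad y_0:=u(x_0),\qquad P:=\frac{\dd Du}{\dd\lambda}(x_0),\qquad\theta:=\frac{\dd\mu}{\dd\lambda}(x_0).
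\]
We must show for $\lambda$-almost every $x_0$ that $\theta\geq f(x_0,y_0,P)$ in the first case and that $\theta\geq f^\infty(x_0,y_0,P)$ in the second. Both right-hand sides vanish if $g(x_0,y_0)=0$. We may therefore assume that $g(x_0,y_0)>0$ and use the notation of Lemma~\ref{lemfreeze}.

Put $G_\rho:=\{x\notin\Scal_u\colon|u(x)-y_0|<\rho\}$. For $\lambda$-almost every $x_0$, all $\rho>0$ and all $k\in\N$, each of the quantities
\begin{equation}\label{eqsmall}
|Du-P\lambda|(B_r),\qquad|\mu-\theta\lambda|(B_r),\qquad\lambda(B_r\setminus G_\rho),\qquad\int_{B_r}e_k(x,u(x))\;\dd x
\end{equation}
is $o(\lambda(B_r))$. For the first three this follows from (M1) and (M2). For the fourth, if $\lambda$ is Lebesgue measure, apply (M2) to
\[
x\mapsto\bigl(u(x),f(x,u(x),\cdot)\bigr)\in\R^m\times\Cr(\{|A|\leq k\}).
\]
If $\lambda=|D^cu|$, then by (M1) we may assume that $|B_r|=o(\lambda(B_r))$, and $e_k\leq1$.

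Fix such a point. In both cases $\liminf_{r\to0}r^{-d}\lambda(B_r)>0$, and so there is a sequence of radii $r\downarrow0$ with
\begin{equation}\label{eqdoubling}
\lambda(B_{\sigma r})\geq\sigma^{d+1}\lambda(B_r).
\end{equation}
Indeed, iterating the opposite inequality would give $\lambda(B_r)=O(r^{d+1})$. From now on $r$ runs through this sequence.

\emph{Step 2:} Given $\eps>0$, take $T,k,K,\delta,\rho$ from Lemma~\ref{lemfreeze}. The maps $v_j:=T\circ u_j$ converge in $\Lp^1$ to $v:=T\circ u$. By (B1) and~\eqref{eqsmall},
\begin{align*}
|Dv-P\lambda|(B_r)&\leq|Du-P\lambda|(B_r)+3|Du|(B_r\setminus G_\rho)\\
&\leq4|Du-P\lambda|(B_r)+3|P|\lambda(B_r\setminus G_\rho)=o(\lambda(B_r)).
\end{align*}
So Lemma~\ref{lemcube} applies in $B_r$ with some $\eta=o(\lambda(B_r))$. Let $Q$ be the resulting cube and $t_r:=\lambda(Q)/|Q|$. Since $e_k$ is bounded and Carath\'eodory, $e_k(\cdot,u_j)\to e_k(\cdot,u)$ in $\Lp^1$. For $r<\delta$ we therefore obtain from~\eqref{eqfreeze} and~\eqref{eqsmall} that
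\begin{align*}
\lambda(Q)\frac{h(t_rP)}{t_r}&\leq\limsup_{j\to\infty}\int_Qh(\nabla T(u_j)\nabla u_j)\;\dd x+o(\lambda(B_r))\\
&\leq(1+\eps)\mu(\overline Q)+K\int_Qe_k(x,u)\;\dd x+o(\lambda(B_r))\\
&\leq(1+\eps)\theta\lambda(Q)+o(\lambda(B_r)).
\end{align*}
By~\eqref{eqdoubling}, $\lambda(Q)\geq\sigma^{d+1}\lambda(B_r)$. Hence $\limsup_rh(t_rP)/t_r\leq(1+\eps)\theta$. If $\lambda$ is Lebesgue measure, then $t_r=1$. If $\lambda=|D^cu|$, then $t_r\geq\sigma^{d+1}\lambda(B_r)/|B_r|\to\infty$. In either case the claim follows as $\eps\to0$.
\end{proof}

\section{Localisation at jump points}\label{secjump}

The estimate~\eqref{eqrec} compares $f$ with $f^\infty$ only for bounded $y$. The next lemma shows that any map can be made bounded at little cost, with a bound that does not depend on the map or on its domain.

\begin{lemma}\label{lemtrunc}
For $M\geq R$ and $\eps>0$ there are $M'\geq M$ and $K>0$ with the following property. If $U\subset\Omega$ is open and $v\in\W^{1,1}(U;\R^m)$, then for some $t\in[M,M']$
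\begin{align}
\Fcal^\infty[\pi_t\circ v;U]&\leq(1+\eps)\Fcal[v;U]+K|U|,\label{eqtrunc1}\\
\Fcal[\pi_t\circ v;U]&\leq(1+\eps)\Fcal^\infty[v;U]+K|U|.\label{eqtrunc2}
\end{align}
\end{lemma}

\begin{proof}
Fix an integer $N\geq4C^2/\eps$, let $t_i:=2^iM$ for $i=1,\dots,N$, and put $M':=t_N$. We may assume that $G:=g(x,v)|\nabla v|$ is integrable, since otherwise both right-hand sides are infinite. For every $s>0$ we have $\sum_{t_i<s}t_i/s\leq2$. Hence one of the levels $t=t_i$ satisfies
\[
C^2\int_{\{|v|>t\}}\frac{t}{|v|}\,G\;\dd x\leq\frac{2C^2}{N}\int_UG\;\dd x\leq\frac\eps2\int_UG\;\dd x.
\]
Let $w:=\pi_t\circ v$, and let $(f_1,f_2)$ be $(f^\infty,f)$ or $(f,f^\infty)$. Almost everywhere on $\{|v|\leq t\}$ we have $(w,\nabla w)=(v,\nabla v)$, so~\eqref{eqrec} gives
\[
f_1(x,w,\nabla w)\leq f_2(x,v,\nabla v)+\tfrac\eps2G+K.
\]
On $\{|v|>t\}$ we have $|\nabla w|\leq t|\nabla v|/|v|$, so (a) and~\eqref{eqmono} give
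\[
f_1(x,w,\nabla w)\leq Cg(x,w)(1+|\nabla w|)\leq K+C^2\frac{t}{|v|}\,G.
\]
In both places $K$ depends only on $M'$, $\eps$ and the integrand. Integrate and use $G\leq f_2(x,v,\nabla v)$.
\end{proof}

\begin{proposition}\label{propjump}
If~\eqref{eqsetup} holds, then for $\Hd$-almost every $x\in\Jcal_u$
\[
\Theta_\mu(x)\geq\limsup_{r\to0}H_f^r[u](x)\geq H_f[u](x).
\]
\end{proposition}

\begin{proof}
Fix $x\in\Jcal_u$ at which $\Theta_\mu(x)$ exists, and radii $r_i\downarrow0$ along which $H_f^r[u](x)$ tends to its upper limit. Choose $j_i$ so large that
\[
\|u_{j_i}-u\|_{\Lp^1}\leq r_i^{d+1},\qquad\Fcal[u_{j_i};B(x,r_i)]\leq\mu(\overline{B(x,r_i)})+r_i^d.
\]
Let $\eps>0$ and $M:=\max\{R,|u^+(x)|,|u^-(x)|\}$. Apply Lemma~\ref{lemtrunc} to $u_{j_i}$ on $B(x,r_i)$ to obtain a level $t_i\in[M,M']$, and set $v_i(z):=\pi_{t_i}(u_{j_i}(x+r_iz))$. The projections fix $u^\pm(x)$. Together with~\eqref{eqtrunc1}, this shows that
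\[
|v_i|\leq M',\qquad v_i\to u_x^\pm\text{ in }\Lp^1(\bB;\R^m),\qquad\limsup_{i\to\infty}I_{x,r_i}[v_i]\leq(1+\eps)\omega_{d-1}\Theta_\mu(x).
\]
After passing to a subsequence, $v_i\to u_x^\pm$ in $\Lp^1(\pd(s\bB);\R^m)$ for almost every $s\in(0,1)$.

For such an $s$, let $\varphi_{i,k}$ be the map $[v_i,\varphi_0]_k$ formed on $s\bB$, extended by $\varphi_0$ to $\bB$. It belongs to $\W^{1,1}$, is bounded by $M'$ and equals $u_x^\pm$ on $\pd\bB$. By~\eqref{eqphi0},
\[
\lim_{i\to\infty}\lim_{k\to\infty}\|\varphi_{i,k}\|_{\Lp^1}\leq(s^d+1)\|u_x^\pm\|_{\Lp^1}<2\|u_x^\pm\|_{\Lp^1}.
\]
So for large $i$, and then large $k$, Lemma~\ref{lemcell} allows us to use $\varphi_{i,k}$ in~\eqref{eqH}. Letting $k\to\infty$ and using~\eqref{eqlayer}, we get
\[
\omega_{d-1}H_f^{r_i}[u](x)\leq I_{x,r_i}[v_i]+L_{M'}\Bigl(\int_{\pd(s\bB)}|v_i-\varphi_0|\;\dd\Hd+\int_{\bB\setminus s\bB}|\nabla\varphi_0|\;\dd z\Bigr).
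\]
By~\eqref{eqphi0}, the bracket tends to zero as first $i\to\infty$ and then $s\uparrow1$. Finally let $\eps\to0$.
\end{proof}

The two propositions give the lower bound.

\begin{theorem}\label{thmlsc}
If $u_j\in\W^{1,1}(\Omega;\R^m)$ converge in $\Lp^1$ to $u\in\BV(\Omega;\R^m)$, then $\liminf_j\Fcal[u_j]\geq\Ecal[u]$.
\end{theorem}

\begin{proof}
We may assume that the lower limit is finite and, after passing to a subsequence, that it is a limit and that~\eqref{eqsetup} holds. The measures $\lL$, $|D^cu|$ and $|D^ju|$ are mutually singular, so by (B2)
\[
\lim_{j\to\infty}\Fcal[u_j]\geq\mu(\Omega)\geq\int_\Omega\frac{\dd\mu}{\dd\lL}\;\dd x+\int_\Omega\frac{\dd\mu}{\dd|D^cu|}\;\dd|D^cu|+\int_{\Jcal_u}\Theta_\mu\;\dd\Hd.
\]
By Propositions~\ref{propdiffuse} and~\ref{propjump}, the right-hand side is at least $\Ecal[u]$.
\end{proof}

\section{Recovery sequences and relaxation}\label{secrecovery}

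Mollification recovers the diffuse energy $\Dcal$, but may overpay on the jump set. We therefore remove almost all of the jumps before mollifying.

\subsection{Bounded maps}

\begin{lemma}\label{lemmollify}
If $v\in\BV(\Omega;\R^m)$ and $|v|\leq M$, then $\Frel[v]\leq\Dcal[v]+L_M|D^jv|(\Omega)$.
\end{lemma}

\begin{proof}
Extend $v$ to an element of $\BV(\R^d;\R^m)$ with $|Dv|(\pd\Omega)=0$~\cite[Proposition~3.21]{AFP}. Composing with $\pi_M$, we keep $|v|\leq M$. Let $\lambda:=|D^cv|\restrict\Omega$ and $P:=\dd D^cv/\dd|D^cv|$, so that
\[
Dv=\nabla v\,\lL+P\lambda+\beta\qquad\text{with }|\beta|(\overline\Omega)=|D^jv|(\Omega).
\]
With standard mollifiers $\varrho_k$ supported in $B(0,1/k)$, set $v_k:=\varrho_k*v$, $a_k:=\varrho_k*\nabla v$ and $b_k:=\varrho_k*(P\lambda)$. Then $|v_k|\leq M$ and $\limsup_k\int_\Omega|\nabla v_k-a_k-b_k|\,\dd x\leq|\beta|(\overline\Omega)$. By the Lipschitz bound on $f$, it suffices to show that
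\begin{align}
\int_\Omega f(x,v_k,a_k+b_k)-f^\infty(x,v_k,b_k)\;\dd x&\to\int_\Omega f(x,v,\nabla v)\;\dd x,\label{eqmoll1}\\
\int_\Omega f^\infty(x,v_k,b_k)\;\dd x&\to\int_\Omega f^\infty(z,v,P)\;\dd\lambda(z).\label{eqmoll2}
\end{align}

We have $v_k\to v$ and $a_k\to\nabla v$ in $\Lp^1$ and almost everywhere. The sequence $(b_k)_k$ is bounded in $\Lp^1$, and it tends to zero almost everywhere because $\lambda$ is singular. So the integrand in~\eqref{eqmoll1} converges almost everywhere to $f(x,v,\nabla v)$. By~\eqref{eqrec}, for every $\eps>0$ its modulus is at most $L_M|a_k|+\eps|b_k|+K_\eps$. It is thus equi-integrable, and~\eqref{eqmoll1} follows.

If $z\in\Omega\setminus\Scal_v$, then
\[
\sup_{B(z,1/k)}|v_k-v(z)|\leq ck^d\int_{B(z,2/k)}|v-v(z)|\;\dd x\to0.
\]
For $\widetilde P\in\Cr_c(\Omega;\R^{m\times d})$, homogeneity, Fubini's theorem and dominated convergence therefore give
\begin{align*}
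\int_\Omega f^\infty\bigl(x,v_k,(\varrho_k*\lambda)\widetilde P\bigr)\;\dd x&=\int_\Omega\int_\Omega\varrho_k(x-z)f^\infty(x,v_k(x),\widetilde P(x))\;\dd x\;\dd\lambda(z)\\
&\to\int_\Omega f^\infty(z,v,\widetilde P)\;\dd\lambda(z).
\end{align*}
Similarly,
\[
\int_\Omega|b_k-(\varrho_k*\lambda)\widetilde P|\;\dd x\leq\int_\Omega\int_\Omega\varrho_k(x-z)|P(z)-\widetilde P(x)|\;\dd x\;\dd\lambda(z)\to\int_\Omega|P-\widetilde P|\;\dd\lambda.
\]
Letting $\widetilde P\to P$ in $\Lp^1(\lambda)$ and using the Lipschitz bound on $f^\infty$, we obtain~\eqref{eqmoll2}.
\end{proof}

\begin{proposition}\label{propbounded}
If $u\in(\BV\cap\Lp^\infty)(\Omega;\R^m)$, then $\Frel[u]\leq\Ecal[u]<\infty$.
\end{proposition}

\begin{proof}
Let $M:=\max\{R,\|u\|_\infty\}$. Testing~\eqref{eqH} with $\varphi_0$ gives $H_f[u]\leq cL_M|u^+-u^-|$. Hence $\Hfrak:=H_f[u]\Hd\restrict\Jcal_u$ is a finite measure, and $\Ecal[u]<\infty$. Fix $\eps>0$, take $M'$ and $K$ from Lemma~\ref{lemtrunc}, and let $\delta>0$. Call an open ball $B\Subset\Omega$ \emph{good} if there is $v_B\in\W^{1,1}(B;\R^m)$ with $|v_B|\leq M'$ and
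\begin{gather*}
\Fcal[v_B;B]\leq(1+\eps)\Hfrak(B)+\delta|Du|(B),\\
|B|+|Du|(\pd B)+\int_{\pd B}|u-v_B|\;\dd\Hd\leq\delta|Du|(B).
\end{gather*}

We claim that $\Hd$-almost every $x\in\Jcal_u$ is the centre of arbitrarily small good balls. By (B2) we may assume that $\Theta_\Hfrak(x)=H_f[u](x)$ and $\Theta_{|Du|}(x)>0$, and also that (B3) holds at $x$. Choose $r_i\downarrow0$ and $\varphi_i\in\Acal_u(x)$ with $I_{x,r_i}[\varphi_i]\to\omega_{d-1}H_f[u](x)$. On $B=B(x,r_i)$, let $v_B$ be the truncation of $\varphi_i((\cdot-x)/r_i)$ given by Lemma~\ref{lemtrunc}. Then~\eqref{eqtrunc2} yields
\[
\Fcal[v_B;B]\leq(1+\eps)\Hfrak(B)+o(r_i^{d-1}).
\]
The truncation does not change the trace, because $|u^\pm(x)|\leq M$. By (B3), the left-hand side of the second condition is thus also $o(r_i^{d-1})$. Since $\Theta_{|Du|}(x)>0$, the claim follows.

By (M3) there are finitely many good balls $B_1,\dots,B_N$ with disjoint closures and $|D^ju|(\Omega\setminus\bigcup_l\overline{B_l})\leq\delta$. Let $v:=v_{B_l}$ on $B_l$ and $v:=u$ elsewhere. Then $v\in\BV(\Omega;\R^m)$, and the pasting adds to $Du$ on $\pd B_l$ a measure of mass $\int_{\pd B_l}|u-v_{B_l}|\,\dd\Hd$~\cite[Corollary~3.89]{AFP}. Hence $|v|\leq M'$ and
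\begin{gather*}
\|v-u\|_{\Lp^1}\leq2M'\delta|Du|(\Omega),\qquad|D^jv|(\Omega)\leq\delta+\delta|Du|(\Omega),\\
\Dcal[v]\leq\Dcal[u]+\sum_l\Fcal[v_{B_l};B_l]\leq(1+\eps)\Ecal[u]+\delta|Du|(\Omega).
\end{gather*}
Apply Lemma~\ref{lemmollify} to $v$ and let $\delta\to0$, noting that $M'$ does not depend on $\delta$. The lower semicontinuity of $\Frel$ gives $\Frel[u]\leq(1+\eps)\Ecal[u]$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Relaxation}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Theorem~\ref{thmlsc}, it remains to show that $\Frel[u]\leq\Ecal[u]$ for $u\in\BV(\Omega;\R^m)\cap\Gcal$ with $\Ecal[u]<\infty$. For $M\geq R$ let $u_M:=\pi_M\circ u$. We compare $\Ecal[u_M]$ with $\Ecal[u]$.

By (B1), the diffuse energies of $u_M$ and $u$ agree on $\{|u|\leq M\}$, and we have $|\nabla u_M|\leq|\nabla u|$ and $|D^cu_M|\leq|D^cu|$. With (a) and~\eqref{eqmono}, this gives
\[
\Dcal[u_M]\leq\Dcal[u]+C^2\int_{\{|u|>M\}}g(x,u)\;\dd\bigl((1+|\nabla u|)\lL+|D^cu|\bigr).
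\]
The same integral over all of $\Omega$ is at most $\int_\Omega g(x,u)\,\dd x+\Dcal[u]<\infty$. So the last term tends to zero as $M\to\infty$.

Up to an $\Hd$-null set, $\Jcal_{u_M}\subset\Jcal_u$, with the same normal and with $u_M^\pm=\pi_M(u^\pm)$. Let $J_M:=\{x\in\Jcal_u\colon\max\{|u^+(x)|,|u^-(x)|\}>M\}$. At jump points of $u_M$ outside $J_M$ we have $H_f[u_M]=H_f[u]$. Now let $x\in J_M\cap\Jcal_{u_M}$ and $\varphi\in\Acal_u(x)$. Then $\pi_M\circ\varphi$ has the trace of $(u_M)_x^\pm$, and
\[
\|\pi_M\circ\varphi\|_{\Lp^1}\leq\omega_dM\leq\omega_d\bigl(|u_M^+(x)|+|u_M^-(x)|\bigr)=2\|(u_M)_x^\pm\|_{\Lp^1}.
\]
Also $I_{x,r}[\pi_M\circ\varphi]\leq C^2I_{x,r}[\varphi]$, by~\eqref{eqmono} and $g|A|\leq f^\infty\leq Cg|A|$. Lemma~\ref{lemcell} thus gives $H_f[u_M](x)\leq C^2H_f[u](x)$, and so
\[
\int_{\Jcal_{u_M}}H_f[u_M]\;\dd\Hd\leq\int_{\Jcal_u}H_f[u]\;\dd\Hd+C^2\int_{J_M}H_f[u]\;\dd\Hd.
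\]
Again the last term tends to zero, because $J_M\downarrow\emptyset$.

Since $u_M\to u$ in $\Lp^1$, Proposition~\ref{propbounded} now yields
\[
\Frel[u]\leq\liminf_{M\to\infty}\Frel[u_M]\leq\limsup_{M\to\infty}\Ecal[u_M]\leq\Ecal[u].\qedhere
\]
\end{proof}

\begin{remark}
The proof also shows that the lower limit in~\eqref{eqH} is a limit at $\Hd$-almost every $x\in\Jcal_u$. For bounded $u$, take a sequence as in~\eqref{eqsetup} with $\Fcal[u_j]\to\Ecal[u]<\infty$. All inequalities in the proof of Theorem~\ref{thmlsc} are then equalities, so $\Theta_\mu=H_f[u]$ almost everywhere on $\Jcal_u$, and Proposition~\ref{propjump} gives the assertion. For general $u$, apply this to $\pi_M\circ u$ with $M\in\N$.
\end{remark}

\end{document}
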